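# Beam shifts and the spin Hall effect of light at curved interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study wave packets for Maxwell's equations in isotropic, inhomogeneous media that jump across a smooth surface of arbitrary shape. We determine the corrections to the laws of reflection and refraction through first order in the inverse frequency $h$. Away from the critical angle, one formula for the centroid holds along any transversal broken ray. It contains the Goos–Hänchen and Imbert–Fedorov shifts, together with a helicity-dependent deflection caused by curvature. At the critical angle the shift has order $h^{3/4}$. We compute it and the next term, of order $h$, which depends explicitly on the curvature of the interface.

## 1 Introduction

A beam of light obeys the laws of reflection and refraction only approximately. Total reflection displaces it within the plane of incidence, which is the Goos–Hänchen shift [1, 2]. A circularly polarised beam is also displaced across that plane, which is the Imbert–Fedorov shift [3, 4]. Partial reflection changes its mean direction, an effect called Fresnel filtering [5]. The transverse shift is the form of the spin Hall effect of light measured by Hosten and Kwiat [6].

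For a plane interface between homogeneous media, these effects are computed by superposing plane waves [7, 8, 9]. The classical Goos–Hänchen formula diverges at the critical angle, where a larger shift takes its place [10, 11]. For a general curved interface no plane wave decomposition is available. Spheres and circles have been treated by separation of variables [12, 13], and simulations show a marked dependence on curvature [14]. Using a classical model of a spinning photon, Duval, Horváthy and Zhang [15] predicted that curvature also deflects a ray according to its helicity.

The mathematical results on the spin Hall effect concern smooth media. De Nittis and Lein [16] treated photonic crystals, and Collingbourne, Oancea and Sbierski [17] derived the centroid dynamics of Gaussian beams in smooth isotropic media. At an interface, Gaussian beams can be continued at non-critical angles [18, 19], and the limiting energy density follows Snell's law [20]. Gioia and Vũ Ngọc [21] proved a second-order Egorov theorem for scalar waves observed on tilted planes. We know of no theorem that gives the shifts at a general interface, whether at the critical angle or away from it. This paper provides such theorems.

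### 1.1 Discussion of main results

Let a packet of wavelength of order $h$ and width of order $h^{1/2}$ follow a broken ray with finitely many transversal, non-critical reflections and refractions. Let $S$ be the ray map and $\mathbf T$ the total Jones matrix. Theorem 3.2 states that the mean of any observable $a$, such as the energy centroid, is

$$\text{(Fresnel-weighted mean over rays)}+h\,\Theta(V_{a\circ S})+O(h^{3/2}),\qquad \Theta=\frac{\operatorname{Im}\langle d\mathbf T\,u,\mathbf Tu\rangle}{\|\mathbf Tu\|^2}.$$

Here $u$ is the initial field and $V_{a\circ S}$ is the Hamiltonian vector field of $a\circ S$. The packet need not be Gaussian or uniformly polarised. Proposition 3.3 evaluates $\Theta$. It recovers the planar formulas and gives the deflection by curvature for an arbitrary surface. Corollary 3.4 proves the splitting of opposite helicities.

At the critical angle $\mathbf T$ is not differentiable, and the transmitted ray is tangent to the interface. Theorem 3.5 gives the centroid of the reflected packet up to $o(h)$, with no assumption on the order of this tangency. The term of order $h^{3/4}$ has the same form as for a plane. At order $h$, a new term appears, proportional to

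$$b=2n_2^2\big(\partial_\nu\ln n_2+\text{normal curvature of the interface along the transmitted ray}\big).$$

For Gaussian packets this term reduces the Goos–Hänchen shift inside a convex homogeneous body and increases it at a concave boundary. Both signs agree with the simulations in [14].

Grazing incidence is not treated. We also give no centroid formula for a branch whose energy tends to zero. This excludes the reflection of a purely parallel polarisation at Brewster's angle, and the transmitted wave at the critical angle.

### 1.2 Overview of the proof

We construct approximate solutions of high order and compute their moments. As in [17], the energy estimate transfers these moments to exact solutions, and Bogovskii's operator takes care of the constraints.

Away from the critical angle, the evolution is a matrix pseudodifferential operator followed by a scalar Fourier integral operator with the improved Egorov property [22]. The subprincipal corrections to the Fresnel coefficients then drop out of the centroid, so we never compute them.

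At the critical angle, the collision lasts for a time of order $h^{1/2}$. During this time the transmitted field occupies a layer of thickness $h^{3/4}$, where it solves a parabolic equation of Leontovich–Fock type [23]. On this scale curvature is a perturbation of relative size $h^{1/4}$, so its sign plays no role in the construction. We expand the reflection operator to second order in $h^{1/4}$. Poynting's theorem then identifies the resulting centroid with that of the exact field.

### 1.3 Outline of the paper

Section 2 fixes notation, and Section 3 states the results. Section 4 constructs the approximate solutions, Section 5 contains the energy estimates, and Section 6 completes the proofs. Appendix A solves the boundary layer equation.

## 2 Preliminaries

### 2.1 Notation and conventions

- We write $D=-i\partial$ and $\hat p=p/|p|$. Norms are $L^2$ norms unless marked, and inner products are linear in the first argument.
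- $\mathrm{Op}(a)$ is the semiclassical Weyl quantisation, and $a^w$ is the Weyl quantisation with $h=1$.
- We put $V_a=\partial_pa\cdot\partial_x-\partial_xa\cdot\partial_p$ and $\{a,b\}=V_ab$. The symbol of $\mathrm{Op}(a)\mathrm{Op}(b)$ is $ab+\frac h{2i}\{a,b\}+O(h^2)$.
- We use the standard semiclassical calculus [24]. Symbols defined near a point are cut off, and operator identities hold microlocally near that point.

### 2.2 Maxwell's equations with an interface

Let $\Sigma$ be the smooth boundary of a bounded open subset of $\mathbb R^3$. Let $\varepsilon,\mu$ be positive, smooth up to $\Sigma$ from each side, and constant near infinity. Put $n=\sqrt{\varepsilon\mu}$. For $U=(\sqrt\varepsilon E,\sqrt\mu H)$, the evolution equations are

$$ih\partial_tU=LU,\qquad LU=ih\big(\varepsilon^{-1/2}\operatorname{curl}H,\,-\mu^{-1/2}\operatorname{curl}E\big).\tag{2.1}$$

The operator $L$ is self-adjoint on the fields with $E,H\in H(\operatorname{curl})$. For piecewise smooth fields, this domain condition means that the tangential parts of $E$ and $H$ are continuous across $\Sigma$. We use complex solutions and call $|U|^2$ the energy density. For a single packet, taking the real part changes normalised moments by $O(h^\infty)$.

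The principal symbol of $L$ has the double eigenvalues $0$ and $\pm|p|/n$. The positive eigenspace is

$$N(p)=\{(e,\hat p\times e):e\cdot p=0\}.$$

Let $\Pi(p)$ be the orthogonal projection onto it. The helicity is $\Lambda=(i\hat p\times)\Pi$, where the cross product acts on both components.

### 2.3 Wave packets and their moments

A *wave packet* centred at $(x_0,p_0)$ is a family

$$u(x)=h^{-3/4}e^{ip_0\cdot(x-x_0)/h}\,u^\sharp\big((x-x_0)/\sqrt h\big)$$

whose *profile* $u^\sharp$ is bounded in the Schwartz space $\mathscr S$ as $h\to0$. We set $\langle a\rangle_u=\langle\mathrm{Op}(a)u,u\rangle/\|u\|^2$. In particular, $\langle x\rangle_U$ is the energy centroid. We use two standard facts.

**(W1)** The profile of $\mathrm{Op}(a)u$ is $\sum_{j<N}h^{j/2}a_j^wu^\sharp+O(h^{N/2})$ in $\mathscr S$. Here $a_j$ is the Taylor term of degree $j$ of $a$ at the centre.

**(W2)** A Fourier integral operator of order zero, associated with a canonical transformation $S$, maps packets centred at $\rho$ to packets centred at $S(\rho)$.

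The second fact follows from Egorov's theorem. Indeed, among microlocalised families, packets are characterised by $\|\mathrm{Op}(a_1)\cdots\mathrm{Op}(a_k)u\|=O(h^{k/2})$ for all symbols $a_j$ vanishing at the centre. Each bound in (W1) and (W2) uses finitely many seminorms of $u^\sharp$.

### 2.4 Rays and Jones matrices

Rays are the trajectories of the Hamiltonian $\tau=|p|/n$. Suppose that a ray with $\tau=1$ meets $\Sigma$ transversally, and place this event at $t=0$, $x=0$. Call the side it comes from $\Omega_1$ and the other side $\Omega_2$. Extend the coefficients on $\Omega_j$ to a smooth *medium $j$* on $\mathbb R^3$.

Let $\nu$ be the unit normal pointing into $\Omega_2$, and let $\mathcal S=d\nu$ be the shape operator. We use geodesic normal coordinates $y$ on $\Sigma$ and the signed distance $z$. The Euclidean metric is then $g_z+dz^2$. Put

$$q_j=\tau^2n_j^2-|\eta|^2_{g_z},\qquad k_j=\sqrt{q_j}\,\big|_{z=0},$$

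with $\operatorname{Im}k_2>0$ if $q_2<0$. Transversality means $k_1>0$. The incidence is *critical* if $q_2=0$.

We label nearby rays by their crossing time $y^0$, crossing point $y$, frequency $\tau$ and tangential momentum $\eta$. Then $Y=(y^0,y)$ and $\zeta=(-\tau,\eta)$ are canonical coordinates, and the central ray is $(0,\zeta_0)$. The incident, reflected and transmitted rays share these labels. Their normal momenta are $k_1$, $-k_1$ and $k_2$. For each of the three families, $\kappa_t(Y,\zeta)$ denotes the phase space point at time $t$ of the ray continued in its smooth medium.

For $\eta\ne0$, regarded as a tangent vector, put $m=\eta/|\eta|$ and $s=\nu\times m$. Write $\hat p=\sin\theta\,m+\cos\theta\,\nu$. A real orthonormal frame $e=(e_\perp,e_\parallel)$ of $N(p)$ is

$$e_\perp=(s,\hat p\times s)/\sqrt2,\qquad e_\parallel=(s\times\hat p,s)/\sqrt2.$$

In this frame $\Lambda=\begin{pmatrix}0&i\\-i&0\end{pmatrix}$. The Fresnel matrix, normalised by energy flux, is $T=\operatorname{diag}(T_\perp,T_\parallel)$, where

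$$T_\lambda=\frac{\beta_1-\beta_2}{\beta_1+\beta_2}\ \text{ (reflection)},\qquad T_\lambda=\frac{2\sqrt{\beta_1\beta_2}}{\beta_1+\beta_2}\ \text{ (transmission)}.\tag{2.2}$$

Here $\beta_j=k_j/\mu_j$ for $\lambda=\perp$, and $\beta_j=k_j/\varepsilon_j$ for $\lambda=\parallel$. The Fresnel map $e_{\rm out}Te_{\rm in}^\top$ extends smoothly to $\eta=0$.

Between collisions, polarisation is carried by parallel transport, $\Pi\,\partial_te=0$. We extend frames along rays in this way. The *Jones matrix* $\mathbf T(\rho)$ of the broken ray starting at $\rho$ is the $6\times6$ matrix given by $\Pi$, followed by these transports and the Fresnel maps.

## 3 Main results

**Definition 3.1.** A $\mathbb C^6$-valued wave packet $U_0$, centred at $\rho_0=(x_0,p_0)$ with $|p_0|=n(x_0)$, is *polarised* if $\|(L-1)^kU_0\|=O(h^{k/2})$ for all $k$.

By Lemma 4.1, every Schwartz function with values in $N(p_0)$ is the leading profile of such a packet.

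From now on $U_0$ is polarised, has norm one, and is supported in a ball whose closure is disjoint from $\Sigma$. We let $U$ be any solution of (2.1) with

$$U(t_0)=U_0+O_{L^2}(h^2)$$

and with data supported in a fixed compact set. The error may be chosen so that $\operatorname{div}(\varepsilon E)=\operatorname{div}(\mu H)=0$ exactly. Indeed, $U_0-(1-L)^kU_0$ lies in the range of $L$ for every $k$. Hence these divergences are $O(h^\infty)$ for $U_0$, and Bogovskii's operator removes them as in [17, Section 5].

**Theorem 3.2.** *Suppose that the ray from $\rho_0$ generates finitely many broken rays on $[t_0,t_1]$. Suppose that all their collisions with $\Sigma$ are transversal and non-critical, and that none occurs at $t_1$. Then*

$$U(t_1)=\sum_jU_j+O_{L^2}(h^2),$$

*with one wave packet $U_j$ centred at the end of each broken ray.*

*Fix one branch, with ray map $S$ and Jones matrix $\mathbf T$. Put $\mathbf G=\mathbf T^*\mathbf T$ and $u=\Pi(p_0)U_0$, and assume $\|\mathbf T(\rho_0)u\|\ge c>0$. Then, for real $a\in C_c^\infty(\mathbb R^6)$ and $\tilde a=a\circ S$,*

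$$\langle a\rangle_{U_j}=\frac{\langle\tilde a\mathbf G\rangle_{U_0}}{\langle\mathbf G\rangle_{U_0}}+h\,\Theta(V_{\tilde a})+O(h^{3/2}),\qquad\Theta=\frac{\operatorname{Im}\langle d\mathbf T(\rho_0)u,\mathbf T(\rho_0)u\rangle}{\|\mathbf T(\rho_0)u\|^2}.\tag{3.1}$$

The first term is geometric optics applied to the Wigner function of $U_0$, with each ray weighted by the energy it retains. It includes Fresnel filtering. The second term is the effect of displacing every ray by

$$\Delta Y=-h\,\Theta(\partial_\zeta),\qquad\Delta\zeta=h\,\Theta(\partial_Y).\tag{3.2}$$

To evaluate it, consider a branch with a single collision, at time $0$ and with $\eta\ne0$. Let $\varrho$ be the matrix $\int uu^*dx$ in the transported incident frame. Put $\mathcal T=\operatorname{tr}(\varrho T^*T)$ and

$$P_\lambda=\frac{\varrho_{\lambda\lambda}|T_\lambda|^2}{\mathcal T},\qquad\sigma_{\rm out}=\frac{\operatorname{tr}(\varrho T^*\Lambda T)}{\mathcal T},\qquad\sigma_{\rm in}=\operatorname{tr}(\varrho\Lambda)\frac{|T_\perp|^2+|T_\parallel|^2}{2\mathcal T}.$$

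Terms with $T_\lambda=0$ are omitted from the sums below. On the space of rays, define the one-forms

$$w=\cos\theta\;s\cdot dm-\sin\theta\;s\cdot d\nu,\qquad B_{t'}^{t''}=\int_{t'}^{t''}\hat p\cdot(\partial_t\hat p\times d\hat p)\,dt.$$

**Proposition 3.3.** *We have $\Theta=\Theta_\Sigma+\sigma_{\rm in}B_{t_0}^0+\sigma_{\rm out}B_0^{t_1}$, where*

$$\Theta_\Sigma=\sum_\lambda P_\lambda\,d\arg T_\lambda+\sigma_{\rm in}w_{\rm in}-\sigma_{\rm out}w_{\rm out}.$$

*The displacement (3.2) due to $\Theta_\Sigma$ has $\Delta\tau=0$, $\Delta y^0=h\sum_\lambda P_\lambda\partial_\tau\arg T_\lambda$, and*

$$\begin{aligned}\Delta y&=-h\sum_\lambda P_\lambda\,\partial_\eta\arg T_\lambda+\frac h{|\eta|}\big(\sigma_{\rm out}\cos\theta_{\rm out}-\sigma_{\rm in}\cos\theta_{\rm in}\big)\,s,\\ \Delta\eta&=h\sum_\lambda P_\lambda\,\partial_y\arg T_\lambda+h\big(\sigma_{\rm out}\sin\theta_{\rm out}-\sigma_{\rm in}\sin\theta_{\rm in}\big)\,\mathcal Ss.\end{aligned}\tag{3.3}$$

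The forms $B$ give the known spin Hall drift in the bulk [7, 17]. The two terms of $\Delta y$ are the Goos–Hänchen and Imbert–Fedorov shifts. The last term of $\Delta\eta$ is the deflection by curvature. It has a component in the plane of incidence precisely when its coefficient is nonzero and $m$ is not a principal direction.

**Corollary 3.4.** *In this setting, let $U_0^\pm$ satisfy $\mathrm{Op}(\Lambda)U_0^\pm=\pm U_0^\pm+O(h)$. Suppose their first and second phase space moments agree up to $O(h^{3/2})$. Put $\varsigma=2\operatorname{Re}(\overline T_\perp T_\parallel)/(|T_\perp|^2+|T_\parallel|^2)$. Then*

$$\langle a\rangle_{U_j^+}-\langle a\rangle_{U_j^-}=2h\big(w_{\rm in}-\varsigma w_{\rm out}+B_{t_0}^0+\varsigma B_0^{t_1}\big)(V_{\tilde a})+O(h^{3/2}).$$

We now turn to critical incidence. Suppose that the ray from $\rho_0$ first meets $\Sigma$ at time $0$, transversally and critically. Let $U^{\rm in}$ be the solution in medium 1 with data $U_0$. At the central crossing point define

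$$\ell=dq_2|_{z=0},\qquad b=\partial_zq_2=2n_2^2(\partial_\nu\ln n_2+m\cdot\mathcal Sm),\qquad\alpha_\perp=\frac{\mu_1}{\mu_2k_1},\qquad\alpha_\parallel=\frac{\varepsilon_1}{\varepsilon_2k_1}.$$

Thus $\ell$ is a nonzero linear form in $(Y,\zeta)$, with both variables measured from the centre.

Near the collision, the trace of $(s\cdot\sqrt{\varepsilon_1}E^{\rm in},\,s\cdot\sqrt{\mu_1}H^{\rm in})$ on $\mathbb R\times\Sigma$ is a wave packet. Here $s$ is frozen at the centre. Let $\psi=(\psi_\perp,\psi_\parallel)$ be its normalised profile, and let $W_\lambda$ be the Wigner function of $\psi_\lambda$. For a pair of tempered distributions $F_\lambda$ on $\mathbb R^6$, write $[F]=\sum_\lambda\int F_\lambda W_\lambda$. We need the pairs

$$\begin{aligned}\mathcal R_\lambda&=1-4h^{1/4}\alpha_\lambda\ell_+^{1/2}+h^{1/2}\big(8\alpha_\lambda^2\ell_+-\pi b\,\alpha_\lambda\,\delta_{\rm D}(\ell)\big),\\ \mathcal D_\lambda&=h^{1/4}\alpha_\lambda\ell_-^{-1/2}+\tfrac12h^{1/2}b\,\alpha_\lambda\operatorname{Pf}\ell^{-2}.\end{aligned}\tag{3.4}$$

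Here $\ell_\pm^r$ equals $|\ell|^r$ where $\pm\ell>0$ and vanishes elsewhere, $\delta_{\rm D}$ is the Dirac mass, and Pf is the finite part.

**Theorem 3.5.** *There are $\gamma_0,T_0>0$ with the following property. Let $0<\gamma\le\gamma_0$ and $t_h=h^{1/2-\gamma}$. Then there is a solution $U^{\rm r}$ in medium 1 such that:*

1. *For $-T_0\le t\le t_h$, we have $U=U^{\rm in}+U^{\rm r}+O(h^2)$ in $L^2(\Omega_1)$. After the collision,*
$$\int_{\Omega_1}|U(t_h)|^2=[\mathcal R]+O(h^{1/2+\gamma}),\qquad\frac{\int_{\Omega_1}x|U(t_h)|^2}{\int_{\Omega_1}|U(t_h)|^2}=\langle x\rangle_{U^{\rm r}(t_h)}+O(h^{1+\gamma}).$$

2. *Let $a\in C_c^\infty(\mathbb R^6)$ be real. Let $\tilde a=a\circ\kappa_t^{\rm r}$, regarded as a function on rays, and let $A$ be its differential at the centre. Uniformly for $0\le t\le T_0$,*
$$\langle a\rangle_{U^{\rm r}(t)}=\langle\tilde a\rangle_{U_0}+h\,\Theta(V_{\tilde a})+h^{1/2}\left(\frac{[A\mathcal R]+\{A,\ell\}[\mathcal D]}{[\mathcal R]}-[A]\right)+O(h^{1+\gamma}).\tag{3.5}$$
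*Here $\Theta$ is given by Proposition 3.3 with $t_1=t$ and $T$ identically equal to the identity.*

3. *Let $W$ be a solution in medium 1 whose data form a polarised packet on the reflected ray. Then $\langle U(t)-U^{\rm r}(t),W(t)\rangle=O(h^2)$ for $t_h\le t\le T_0$.*

Part 3 shows that energy which later returns from $\Omega_2$ does not overlap the reflected packet. The theorem also covers packets whose mean angle is within $O(h^{1/2})$ of the critical one, since the offset can be absorbed into the profile.

**Corollary 3.6.** *Suppose that $\psi$ is, up to $O(h^{1/2})$ in $\mathscr S$, a unit vector $(c_\perp,c_\parallel)$ times a Gaussian whose Wigner function is centred and has covariance $C$. Put*

$$v=C(\ell,\ell),\qquad a_k=\sum_\lambda|c_\lambda|^2\alpha_\lambda^k,\qquad c_*=\frac{\Gamma(1/4)}{2^{5/4}\sqrt\pi}.$$

*Then the third term of (3.5) equals, up to $O(h^{5/4})$,*

$$h^{3/4}\frac{c_*a_1}{v^{1/4}}\big(\{A,\ell\}-2C(A,\ell)\big)+h\Big(\sqrt2a_1^2-\frac{b\,a_1}{2v}\Big)\{A,\ell\}+h\big(4a_2-2\sqrt2a_1^2\big)C(A,\ell).$$

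Since $\{m\cdot y,\ell\}=2n_2$, the Goos–Hänchen shift along $\Sigma$ contains the curvature term $-hn_2b\,a_1/v$. The Imbert–Fedorov shift stays finite. It equals $-2h\operatorname{tr}(\varrho\Lambda)\cos\theta_{\rm in}\,s/n_2$.

## 4 The approximate solutions

### 4.1 Waves in a smooth medium

We call an operator *admissible*, with ray map $S$ and matrix $\mathbf T$, if it has the form $F\,\mathrm{Op}(\mathbf T+h\mathbf T')$. Here $\mathbf T'$ is a classical symbol, and $F$ is a scalar Fourier integral operator associated with $S$ such that

$$F^*\mathrm{Op}(a)F=\mathrm{Op}(a\circ S)+O(h^2)\quad\text{for all }a.\tag{4.1}$$

Property (4.1) is preserved by products and adjoints. By Egorov's theorem, products of admissible operators are therefore admissible, and their matrices multiply along rays.

**Lemma 4.1.** *Let a ray of a smooth medium cross a surface transversally at time $0$, with normal momentum $k$. Let $e$ be a real orthonormal frame of $N$, parallel along nearby rays. There are $T_0>0$ and operators $K_t$, $|t|\le2T_0$, with the following properties for $\mathbb C^2$-valued packets $f$ centred at $(0,\zeta_0)$.*

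1. *$K_tf$ is a polarised packet and solves (2.1) up to $O(h^\infty)$.*
2. *$K_t$ is admissible, with ray map $\kappa_t$ and matrix $e\circ\kappa_t$.*
3. *The trace of $K_tf$ on the surface is $\mathrm{Op}(J^{1/2}e+O(h))f$, where $J=\tau n^2/(|k|\sqrt{\det g_0})$.*
4. *Every polarised packet $U_0$ centred at $\kappa_t(0,\zeta_0)$ equals $K_tf+O(h^\infty)$, with $f=(K_t^*K_t)^{-1}K_t^*U_0$.*

*Proof.* Solve $|\nabla\varphi|=\tau n$, $\partial_t\varphi=-\tau$ near the crossing point, with $\varphi=-\tau t+\eta\cdot y$ and $\partial_z\varphi=k$ at $z=0$. This phase generates $\kappa_t$. Put $J=|\det\partial_x\partial_\zeta\varphi|$, which has the stated value at $z=0$.

The eigenvalue $|p|/n$ has constant multiplicity. Hence the WKB construction [25] gives a matrix amplitude $\mathsf a\sim\sum h^j\mathsf a_j(x,\zeta)$ such that $e^{i\varphi/h}\mathsf a$ solves (2.1) up to $O(h^\infty)$. The leading transport equation says that energy flux is conserved and that polarisation is parallel [26, §3.1]. The density $J$ obeys the same continuity equation, so we may take $\mathsf a_0=J^{1/2}e(x,\nabla\varphi)$. After cutting off $\mathsf a$ near $(0,\zeta_0)$, set

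$$K_tf(x)=(2\pi h)^{-3}\iint e^{i(\varphi(t,x,\zeta)-\zeta\cdot Y)/h}\,\mathsf a(x,\zeta;h)f(Y)\,dY\,d\zeta.$$

Then $LK_t=K_t\mathrm{Op}(\tau)$ modulo $O(h^\infty)$. Together with (W2), this gives part 1 for small $T_0$. Part 3 follows by setting $z=0$.

Define $F_t$ by the same integral with amplitude $J^{1/2}$. Then $F_t^{-1}K_t$ is pseudodifferential, with principal symbol $e\circ\kappa_t$. It remains to check (4.1), which is the improved Egorov property of [22, Proposition 2.1]. We recall the argument.

For real $a$, the Weyl symbol of $F_t^*\mathrm{Op}(a)F_t$ is an oscillatory integral with real phase and real amplitude. Its stationary point is non-degenerate and has critical value zero. So the symbol has an expansion $c\sum(ih)^jb_j$ with real $b_j$. The leading term is $a\circ\kappa_t$, so $c$ is real. Self-adjointness then forces $b_1=0$. This proves part 2.

For part 4, put $\mathsf P=K_t(K_t^*K_t)^{-1}K_t^*$. This is a pseudodifferential projection with principal symbol $\Pi$. It commutes with $L$, because $LK_t=K_t\mathrm{Op}(\tau)$ and $K_t^*L=\mathrm{Op}(\tau)K_t^*$. Therefore

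$$(L-1+\mathsf P)^k(1-\mathsf P)U_0=(1-\mathsf P)(L-1)^kU_0+O(h^\infty)=O(h^{k/2}).$$

At the centre, the symbol of $L-1+\mathsf P$ has eigenvalues $1,-1,-2$. By ellipticity, $(1-\mathsf P)U_0=O(h^\infty)$. ∎

Applying $\mathsf P$ to a packet with profile in $N(p_0)$ gives a polarised packet with the same leading profile. This justifies the remark after Definition 3.1.

### 4.2 Non-critical incidence

Lemma 4.1 provides operators $K^{\rm in}$ and $K^{\rm r}$ in medium 1. If $q_2>0$, it also provides $K^{\rm tr}$ in medium 2.

If $q_2<0$, we solve the eikonal and transport equations as formal series in $z$, which is possible because $k_2\ne0$. Borel summation gives a phase with $\operatorname{Im}\varphi\ge cz$ for small $z\ge0$. The errors have size $O(z^\infty+h^\infty)e^{-cz/h}=O(h^\infty)$. For fixed $z$, the resulting $K^{\rm tr}$ is pseudodifferential in $Y$, uniformly in $z$. Hence $K^{\rm tr}f$ is $O(h^\infty)$ away from $Y=0$, $z=0$.

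**Proposition 4.2.** *At a non-critical collision there are $f^{\rm r}=\mathrm{Op}(T^{\rm r}+O(h))f$ and $f^{\rm tr}=\mathrm{Op}(T^{\rm tr}+O(h))f$ such that the field*

$$K^{\rm in}f+K^{\rm r}f^{\rm r}\ \text{ in }\Omega_1,\qquad K^{\rm tr}f^{\rm tr}\ \text{ in }\Omega_2$$

*satisfies (2.1) and the transmission conditions up to $O(h^\infty)$.*

*Proof.* By Lemma 4.1(3), the transmission conditions form a $4\times4$ pseudodifferential system for $(f^{\rm r},f^{\rm tr})$. Its principal part splits into the two systems

$$\beta_1^{-1/2}(f_\lambda+f_\lambda^{\rm r})=\beta_2^{-1/2}f_\lambda^{\rm tr},\qquad\beta_1^{1/2}(f_\lambda-f_\lambda^{\rm r})=\beta_2^{1/2}f_\lambda^{\rm tr}.$$

They are invertible because $\beta_1+\beta_2\ne0$, and their solution is (2.2). At normal incidence we use any smooth frames, and check invertibility with an arbitrary unit tangent vector $m$. A parametrix solves the full system. ∎

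### 4.3 Critical incidence

Put $\delta=h^{1/4}$ and introduce the variables $(\hat t,\hat y)=Y/\delta^2$ and $Z=z/\delta^3$. In these variables,

$$\ell^w=2in_2^2\big(\partial_{\hat t}+n_2^{-1}m\cdot\partial_{\hat y}\big)+\partial_y(n_2^2)\cdot\hat y.$$

Use the coordinates $(\hat t,\xi)$, where $\xi=\hat y-\hat t\,m/n_2$. Conjugate by $e^{i\vartheta}$, where $\vartheta$ is a real quadratic form with $2n_2^2\partial_{\hat t}\vartheta=\partial_y(n_2^2)\cdot\hat y$. Then $\ell^w$ becomes $2in_2^2\partial_{\hat t}$. We call this the *straightened representation*.

Let $\ell_r$ be the Fourier multiplier $(\ell^w+i0)^r$. It is a convolution in $\hat t$ with a kernel supported in $\hat t\ge0$. For $r=1/2$ the kernel is a multiple of $\operatorname{Pf}\hat t_+^{-3/2}$. So for $f\in\mathscr S$, in the straightened representation,

$$|\partial^\beta\ell_{1/2}f|\le C_{\beta,N}\langle\hat t\rangle^{-3/2}\langle\xi\rangle^{-N}.\tag{4.2}$$

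Let $\mathscr C$ be the class of smooth functions on $\{Z\ge0\}$ with the following property: for all $\beta$ and $N$ there is $M$ such that

$$|\partial^\beta u|\le C(1+\hat t_+)^M(1+|\hat t|+|\hat y|+Z)^{-N}.$$

Let $\mathscr C_0$ be the corresponding class on $Z=0$. Both classes are preserved by differential operators with polynomial coefficients, and $\ell_{1/2}$ and $\ell_{-1}$ preserve $\mathscr C_0$. The next lemma is proved in Appendix A.

**Lemma 4.3.** *For any source in $\mathscr C$ and Dirichlet value in $\mathscr C_0$, the equation $(\ell^w-D_Z^2)v=F$ has a unique solution in $\mathscr C$. If $v_0,v_1\in\mathscr C$ satisfy*

$$(\ell^w-D_Z^2)v_0=0,\qquad(\ell^w-D_Z^2)v_1=-bZv_0,$$

*then at $Z=0$ we have $D_Zv_0=\ell_{1/2}v_0$ and $D_Zv_1=\ell_{1/2}v_1+\frac{ib}4\ell_{-1}v_0$.*

By (W1), the trace operators of $K^{\rm in}$ and $K^{\rm r}$ act on profiles as formal series in $\delta^2$. The coefficients are differential operators with polynomial coefficients, so these series also act on $\mathscr C_0$.

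**Proposition 4.4.** *Let the incident wave be $K^{\rm in}f$. There are $u_j\in\mathscr C$ and $g_j\in\mathscr C_0$ such that*

$$h^{-3/4}e^{i\zeta_0\cdot Y/h}\sum_{j\ge0}\delta^ju_j(\hat t,\hat y,Z)$$

*solves (2.1) formally in $\Omega_2$, and the transmission conditions hold formally with reflected profile $\sum\delta^jg_j$. With $\alpha=\operatorname{diag}(\alpha_\perp,\alpha_\parallel)$,*

$$g_0=f^\sharp,\qquad g_1=-2\alpha\,\ell_{1/2}f^\sharp,\qquad g_2=\big(2\alpha^2\ell^w-\tfrac i2b\,\alpha\,\ell_{-1}\big)f^\sharp.\tag{4.3}$$

*Proof.* **Step 1: existence.** We follow the scheme of diffractive geometric optics [27]. Let $L_0$ be the principal symbol of $L$ in medium 2. Let $p_*=n_2m$ be the transmitted momentum, and put $\Pi=\Pi(p_*)$.

On profiles, $ih\partial_t-L$ acts as $\sum\delta^k\mathsf L_k$, where the $\mathsf L_k$ are differential operators with polynomial coefficients. The first two are

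$$\mathsf L_0=1-L_0(0,p_*),\qquad\mathsf L_1=-L_0(0,\nu)D_Z.$$

The operator $\mathsf L_2$ is the quantised differential of $\tau-L_0$ in $(y,\tau,\eta)$. Let $Q$ be the inverse of $\mathsf L_0$ on $\ker\Pi$, extended by zero.

Near the centre, $\tau-|p|/n_2$ equals $(q_2-k^2)/(2n_2^2)$ times a function that is $1$ at the centre. Here $k$ is the normal momentum. First- and second-order perturbation theory for this eigenvalue of constant multiplicity gives

$$\Pi\mathsf L_1\Pi=0,\qquad\Pi(\mathsf L_2-\mathsf L_1Q\mathsf L_1)\Pi=\frac{\ell^w-D_Z^2}{2n_2^2}\,\Pi.$$

The equations $\sum_k\mathsf L_ku_{j-k}=0$ are therefore equivalent to

$$(1-\Pi)u_j=-Q\sum_{k\ge1}\mathsf L_ku_{j-k},\qquad(\ell^w-D_Z^2)\Pi u_j=F_j.$$

Here $F_0=0$, and $F_j\in\mathscr C$ is determined by $u_0,\dots,u_{j-1}$.

At order $j$, the transmission conditions are four linear equations for $g_j$ and $\Pi u_j|_{Z=0}$, with known right-hand side in $\mathscr C_0$. Their constant matrix is invertible. To see this, note that fields in $N(p_*)$ have $E\cdot m=H\cdot m=0$. So the $m$-components determine $g_j$, because $k_1\ne0$, and the $s$-components then determine $\Pi u_j|_{Z=0}$. Lemma 4.3 now gives $\Pi u_j$, which closes the induction.

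**Step 2: the normal derivative.** In Steps 2 and 3, $O(\delta^k)$ denotes a formal series that starts at order $k$.

The operator $ih\partial_t$ acts as $1+i\delta^2\partial_{\hat t}$ and is formally invertible. So the formal solution satisfies the divergence constraints. It follows that $h^2(\Delta-n_2^2\partial_t^2)(E,H)$ is $h$ times a first-order semiclassical operator applied to $(E,H)$. This is $O(\delta^4)$. On profiles,

$$h^2(\Delta-n_2^2\partial_t^2)=\delta^2(\ell^w-D_Z^2)+\delta^3bZ+O(\delta^4).$$

Thus the first two coefficients of each Cartesian component of $(E,H)$ satisfy the equations for $v_0,v_1$ in Lemma 4.3. At $Z=0$ we obtain

$$hD_z(E,H)=\mathcal N(E,H)+O(\delta^3),\qquad\mathcal N=\delta\,\ell_{1/2}+\tfrac{ib}4\delta^2\ell_{-1}.\tag{4.4}$$

**Step 3: the reflected profile.** Regard $m$ and $s$ as symbols in $(y,\eta)$. Write $E_s=\mathrm{Op}(s)\cdot E$, and define $E_m,H_s,H_m$ in the same way. These four quantities depend only on the tangential fields, up to $O(\delta^4)$.

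Apply $\mathrm{Op}(m)\cdot$ to the equations $ih\mu\,\partial_tH=hD\times E$ and $ih\varepsilon\,\partial_tE=-hD\times H$ in $\Omega_2$. We have $m\times\eta=0$ and $m\times\nu=-s$, and composing symbols costs $O(\delta^4)$. Also $[\mathrm{Op}(s),\mathcal N]=O(\delta^3)$. So (4.4) shows first that $H_m,E_m=O(\delta)$, and then that

$$\mu_2H_m=-\mathcal NE_s+O(\delta^3),\qquad\varepsilon_2E_m=\mathcal NH_s+O(\delta^3).\tag{4.5}$$

The coefficients in (4.5) are frozen at the centre.

Put $g=\sum\delta^jg_j$ and $\theta=\theta_{\rm in}$. On the side $\Omega_1$, Lemma 4.1(3) gives, up to the common factor $(J/2)^{1/2}$ and errors $O(\delta^4)$,

$$\begin{aligned}E_s&=\varepsilon_1^{-1/2}(f^\sharp+g)_\perp,&H_m&=-\mu_1^{-1/2}\cos\theta\,(f^\sharp-g)_\perp,\\H_s&=\mu_1^{-1/2}(f^\sharp+g)_\parallel,&E_m&=\varepsilon_1^{-1/2}\cos\theta\,(f^\sharp-g)_\parallel.\end{aligned}$$

Here the coefficients act as operators. By (4.5), $f^\sharp-g=O(\delta)$. Freezing the coefficients therefore changes (4.5) only by $O(\delta^3)$, and we find

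$$f^\sharp-g=\alpha\mathcal N(f^\sharp+g)+O(\delta^3).$$

Hence $g=(1-2\alpha\mathcal N+2\alpha^2\mathcal N^2)f^\sharp+O(\delta^3)$, which is (4.3). ∎

## 5 The energy estimate

Throughout this section, all fields are supported in a fixed compact set and time ranges over a bounded interval.

**Lemma 5.1.** *Let $\tilde U$ be piecewise smooth. Let $\mathfrak r=(ih\partial_t-L)\tilde U$ off $\Sigma$, and let $\mathfrak j$ be the jump of its tangential fields. Then every solution $U$ of (2.1) satisfies*

$$\|(U-\tilde U)(t)\|\le\|(U-\tilde U)(t')\|+C\big(h^{-1}\sup\|\mathfrak r\|+\|\mathfrak j\|_{C^1}\big).$$

*Proof.* Extend $\mathfrak j$ to one side of $\Sigma$, with $C^1$ norm at most $C\|\mathfrak j\|_{C^1}$, and subtract the extension from $\tilde U$. The result lies in the domain of $L$. Its residual is at most $\|\mathfrak r\|+Ch\|\mathfrak j\|_{C^1}$. Apply Duhamel's formula for the unitary group of $L$. ∎

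**Lemma 5.2.** *Let $W$ be a smooth field of bounded norm that solves (2.1) in a smooth medium up to $O(h^N)$. Let $\Omega$ be one side of $\Sigma$, and suppose $\|W(T_0)\|_{L^2(\Omega)}=O(h^N)$. Then, for $t\le T_0$,*

$$\int_\Omega|W(t)|^2\le C\int_t^{T_0}\!\!\int_\Sigma|W|^2+O(h^{N-1}),$$

$$\int_\Omega|x||W(t)|^2\le C\int_t^{T_0}\!\!\int_\Sigma(|x|+t'-t)|W(t')|^2+O(h^{N-1}).$$

*Proof.* Poynting's identity $\partial_t|W|^2+2\operatorname{div}\operatorname{Re}(E\times\overline H)=0$ holds up to $O_{L^1}(h^{N-1})$. Integrating it over $[t,T_0]\times\Omega$ gives the first bound. With the Lipschitz weight $|x|$, an additional term $C\int_t^{T_0}\int_\Omega|W|^2$ appears. Estimate it by the first bound. ∎

## 6 Approximation of exact solutions and proof of main results

**Lemma 6.1.** *Let $\mathbf S$ be admissible, with ray map $S$ and matrix $\mathbf T$, and let $u$ be a packet centred at $\rho$. Let $a$ be real with $a(S(\rho))=0$, and let $G$ be a Hermitian matrix symbol. Put $\tilde a=a\circ S$ and $\tilde G=G\circ S$. Then*

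$$\langle\mathrm{Op}(aG)\mathbf Su,\mathbf Su\rangle=\langle\mathrm{Op}(\tilde a\,\mathbf T^*\tilde G\mathbf T)u,u\rangle+h\operatorname{Im}\langle\tilde G\,(V_{\tilde a}\mathbf T)u,\mathbf Tu\rangle+O(h^{3/2}),$$

*where the matrices in the second term are evaluated at $\rho$. Moreover, $\|\mathbf Su\|^2=\langle\mathrm{Op}(\mathbf T^*\mathbf T)u,u\rangle+O(h)$.*

*Proof.* By (4.1) and the product formula, $\mathbf S^*\mathrm{Op}(aG)\mathbf S$ has the symbol

$$\tilde a\,\mathbf T^*\tilde G\mathbf T+\frac h{2i}\big(\mathbf T^*\tilde G\,V_{\tilde a}\mathbf T-(V_{\tilde a}\mathbf T^*)\tilde G\mathbf T\big)+h\,\tilde a\,b_1+O(h^2)$$

for some smooth $b_1$. The subprincipal symbol $\mathbf T'$ enters at order $h$ only through $b_1$. By (W1), we may freeze the terms of order $h$ at $\rho$, at a cost $O(h^{3/2})$. Since $\tilde a(\rho)=0$, the term containing $b_1$ disappears. The last statement follows from the same calculus at leading order. ∎

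### 6.1 Proof of Theorem 3.2 and its consequences

*Proof of Theorem 3.2.* Divide each broken ray into finitely many short pieces. On a piece away from $\Sigma$, apply Lemma 4.1 with an auxiliary transversal plane. By Lemma 5.1, the evolution of a polarised packet from $t'$ to $t''$ is then

$$K_{t''}(K_{t'}^*K_{t'})^{-1}K_{t'}^*+O(h^\infty).$$

This operator is admissible, and its matrix is parallel transport.

On a piece containing a collision, use Proposition 4.2. At the start of the piece, the approximate solution is the incident packet, up to $O(h^\infty)$. At the end, it is the sum of the outgoing packets. So each outgoing packet is obtained by an admissible operator, whose matrix contains the Fresnel map.

All these packets are polarised, so we can iterate and add the branches by linearity. The initial error keeps its norm $O(h^2)$. Thus $U_j=\mathbf S_jU_0$, where $\mathbf S_j$ is admissible with ray map $S$ and matrix $\mathbf T$.

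Adding a constant to $a$ changes both sides of (3.1) equally, so we may assume $\tilde a(\rho_0)=0$. Apply Lemma 6.1 with $G=1$, and use $U_0=u+O(h^{1/2})$. The numerator of $\langle a\rangle_{U_j}$ is $O(h^{1/2})$. Hence the $O(h)$ error in the denominator contributes $O(h^{3/2})$. This proves (3.1). ∎

*Proof of Proposition 3.3.* For the frame $e$ we have $e^\top de=-iw\Lambda$ with $w=e_\perp\cdot de_\parallel$. On $\Sigma$,

$$w=(\hat p\times s)\cdot ds=\cos\theta\,s\cdot dm-\sin\theta\,s\cdot d\nu.$$

The form $dw$ is minus the pull-back by $\hat p$ of the area form of the sphere. Also, $w$ vanishes on the ray direction, because the frame is parallel. By Cartan's formula, the pull-back of $w$ to the space of rays at time $t$ is $w|_\Sigma-B_0^t$.

Now $\mathbf T=e_{\rm out}Te_{\rm in}^\top$, with the two frames taken at times $t_1$ and $t_0$. Therefore

$$e_{\rm in}^\top\mathbf T^*\,d\mathbf T\,e_{\rm in}=T^*dT-i(w_{\rm out}-B_0^{t_1})\,T^*\Lambda T+i(w_{\rm in}+B_{t_0}^0)\,T^*T\Lambda.$$

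Take the trace against $\varrho$ and then the imaginary part. Since $T^*T\Lambda+\Lambda T^*T=(|T_\perp|^2+|T_\parallel|^2)\Lambda$, this gives the formula for $\Theta$. At the origin of normal coordinates,

$$s\cdot dm=s\cdot d\eta/|\eta|,\qquad s\cdot d\nu=\mathcal Ss\cdot dy.$$

Inserting these into (3.2) gives (3.3). ∎

*Proof of Corollary 3.4.* Put $\Pi_\pm=(\Pi\pm\Lambda)/2$. Then $U_0^\pm=\mathrm{Op}(\Pi_\pm)U_0^\pm+O(h)$. We have $\Pi_\pm\mathbf G\Pi_\pm=G_0\Pi_\pm$ with $G_0=(|T_\perp|^2+|T_\parallel|^2)/2$. We also have $\Pi\,(d\Pi_\pm)\Pi=0$, since $e^\top de$ commutes with $\Lambda$.

Assume $\tilde a(\rho_0)=0$. Apply Lemma 6.1 to $\mathrm{Op}(\Pi_\pm)$, once with $G=\mathbf G$ and once with $G=G_0$. The terms of order $h$ vanish, and we obtain

$$\langle\tilde a\mathbf G\rangle_{U_0^\pm}=\langle\tilde aG_0\rangle_{U_0^\pm}+O(h^{3/2}).$$

Similarly, $\langle\mathbf G\rangle_{U_0^\pm}=\langle G_0\rangle_{U_0^\pm}+O(h)$. By (W1) and the hypothesis on the moments, the first term of (3.1) is the same for both packets, up to $O(h^{3/2})$.

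In the second term, up to $O(h^{1/2})$, the weights $P_\lambda$ agree, $\sigma_{\rm in}=\pm1$ and $\sigma_{\rm out}=\pm\varsigma$. Subtracting the two formulas gives the claim. ∎

### 6.2 Proof of Theorem 3.5

Put $R=h^{-\gamma}$, so that $t_h=\delta^2R$. Below, $M$ denotes an exponent that is independent of $\gamma$ and may increase from line to line. We use finitely many estimates, and choose $\gamma_0$ so that $\delta R^{M+1}\le1$ for all the exponents that occur.

**Step 1: the reflected wave.** As in Section 6.1, near time $0$ we have $U^{\rm in}=K^{\rm in}f+O(h^\infty)$, where $f$ is obtained from $U_0$ by an admissible operator. The error is $O(h^\infty)$ in every Sobolev norm, because medium 1 is smooth. So $\|f\|=1+O(h)$, and Lemma 4.1(3) gives $\psi=f^\sharp+O(\delta^2)$ in $\mathscr S$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Let $f^{\rm r}$ have the profile

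$$g=\chi(\hat t/R)\sum_{j\le20}\delta^jg_j.$$

Each Schwartz seminorm of $g$ is bounded by a power of $R$. Hence every estimate of finite order for packets applies to $f^{\rm r}$, with a loss $R^M$. Let $U^{\rm r}$ be the solution in medium 1 with data $K_0^{\rm r}f^{\rm r}$. Then $U^{\rm r}=K^{\rm r}f^{\rm r}+O(h^2)$.

Let $\tilde U$ be $K^{\rm in}f+K^{\rm r}f^{\rm r}$ in $\Omega_1$. In $\Omega_2$, let it be the series of Proposition 4.4, truncated at $j=20$ and cut off near the origin.

For $t\le t_h$ the factor $\chi$ equals $1$, and the coefficients of the formal trace operators are local. Hence the residual and the jump are pointwise $O(h^{-3/4}\delta^{21}R^M)$. One derivative of the jump costs at most $h^{-1}$. At $t=-T_0$ we have $\tilde U=U+O(h^2)$, because the $u_j$ decay rapidly as $\hat t\to-\infty$ and the reflected packet is then centred in $\Omega_2$. Lemma 5.1 gives $U=\tilde U+O(h^2)$ on $[-T_0,t_h]$. This is the first claim of part 1.

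**Step 2: reduction to boundary moments.** Assume that $\tilde a$ vanishes at the centre, and put $U^\flat=K^{\rm r}f$. This field comes from $U_0$ by an admissible operator with Fresnel matrix $T=1$, so that $\mathbf G=\Pi$. Formula (3.1) therefore applies to $U^\flat$. Lemma 6.1, applied to the projection $\mathsf P$ and combined with $\Pi(d\Pi)\Pi=0$, gives $\langle\tilde a\Pi\rangle_{U_0}=\langle\tilde a\rangle_{U_0}+O(h^{3/2})$. Thus

$$\langle a\rangle_{U^\flat(t)}=\langle\tilde a\rangle_{U_0}+h\,\Theta(V_{\tilde a})+O(h^{3/2}).$$

By (W1), $(K_t^{\rm r})^*\mathrm{Op}(a)K_t^{\rm r}$ acts on profiles as $\delta^2A^w+\delta^4A_2^w+O(\delta^6)$, with $A_2$ a matrix polynomial. Also $(K_t^{\rm r})^*K_t^{\rm r}=1+O(\delta^4)$ and $g=f^\sharp+O(\delta R^M)$. It follows that

$$\langle a\rangle_{U^{\rm r}(t)}-\langle a\rangle_{U^\flat(t)}=\delta^2\left(\frac{\langle A^wg,g\rangle}{\|g\|^2}-\frac{\langle A^wf^\sharp,f^\sharp\rangle}{\|f^\sharp\|^2}\right)+O(\delta^5R^M).\tag{6.1}$$

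**Step 3: the boundary moments.** Let $A$ now be any real affine function. In the straightened representation, $A^w$ is an affine combination of $\hat t$, $\xi$, $D_{\hat t}$ and $D_\xi$.

In terms containing a factor $f^\sharp$, we may remove $\chi$ at a cost $O(R^{-\infty})$. In the term quadratic in $g_1$, (4.2) shows that removing it costs $O(R^{-1})$. So

$$\langle A^wg,g\rangle=\langle A^wf^\sharp,f^\sharp\rangle+2\operatorname{Re}\langle\delta g_1+\delta^2g_2,A^wf^\sharp\rangle+\delta^2\langle A^wg_1,g_1\rangle+O(\delta^2R^{-1}+\delta^3R^M).$$

For a multiplier $r(\ell^w)$, the exact product formula with an affine symbol shows that

- $A^wr+\bar rA^w$ has the Weyl symbol $2A\operatorname{Re}r+\{A,\ell\}\operatorname{Im}r'$;
- $\bar rA^wr$ has the Weyl symbol $A|r|^2+\{A,\ell\}\operatorname{Im}(\bar rr')$.

Apply the first formula to the two multipliers in (4.3), using

$$(\ell+i0)^{1/2}=\ell_+^{1/2}+i\ell_-^{1/2},\qquad\operatorname{Im}(\ell+i0)^{-1}=-\pi\delta_{\rm D}(\ell),\qquad\operatorname{Re}(\ell+i0)^{-2}=\operatorname{Pf}\ell^{-2}.$$

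Apply the second to $r=-2\alpha(\ell+i\epsilon)^{1/2}$ and let $\epsilon\downarrow0$. The moments converge by dominated convergence, since (4.2) holds uniformly in $\epsilon\le1$. In the limit $|r|^2\to4\alpha^2|\ell|$, while $\operatorname{Im}(\bar rr')$ stays bounded and tends to zero almost everywhere.

Adding the terms and using $\ell+|\ell|=2\ell_+$, we find that the total symbol is

$$A\mathcal R+\{A,\ell\}\mathcal D,$$

with $\mathcal R$ and $\mathcal D$ as in (3.4).

The bracket in (6.1) is $O(\delta)$, so replacing $f^\sharp$ by $\psi$ changes it by $O(\delta^3)$. This proves (3.5). Taking $A=1$ gives

$$\|U^{\rm r}\|^2=[\mathcal R]+O(h^{1/2+\gamma}).\tag{6.2}$$

**Step 4: the centroid of the exact field.** The incident trace is $O(h^\infty)$ for $t\ge t_h$. By Lemma 5.2, $U^{\rm in}(t_h)$ is $O(h^\infty)$ in $L^2(\Omega_1)$.

On $\hat t\ge R$, the profile of the reflected trace is a constant matrix times $\delta\chi g_1$, up to an error $O(\delta^2R^M)$ in the weighted norms we need. By (4.2) and Lemma 5.2,

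$$\int_{\Omega_2}|U^{\rm r}(t_h)|^2=O(\delta^2R^{-2}+\delta^4R^M),\qquad\int_{\Omega_2}|x||U^{\rm r}(t_h)|^2=O(\delta^4R^{-1}+\delta^6R^M).$$

By (3.5), $\langle x\rangle_{U^{\rm r}(t_h)}=O(\delta^2R)$. Restricting $U^{\rm r}(t_h)$ to $\Omega_1$ therefore changes its centroid by $O(\delta^4R^{-1})=O(h^{1+\gamma})$. Together with Step 1 and (6.2), this proves part 1.

**Step 5: later times.** By Lemma 4.1(4), $W=K^{\rm r}f'+O(h^\infty)$ for a packet $f'$. Its trace is $O(h^\infty)$ for $t\ge t_h$. By Lemma 5.2, so is its norm in $\Omega_2$. By Lemma 5.1, $W$ is then $O(h^\infty)$-close on $[t_h,T_0]$ to a solution of the interface problem. Both evolutions are unitary. Hence $\langle U-U^{\rm r},W\rangle$ is constant on this interval, up to $O(h^\infty)$. At $t_h$ it is $O(h^2)$, by Steps 1 and 4. ∎

*Proof of Corollary 3.6.* For the centred Gaussian measure, integration by parts gives $\mathbb E\,AF(\ell)=C(A,\ell)\,\mathbb EF'(\ell)$. Moreover,

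$$\mathbb E\,\ell_\pm^{-1/2}=c_*v^{-1/4},\qquad\mathbb E\,\ell_+^{1/2}\cdot\mathbb E\,\ell_+^{-1/2}=\frac{\Gamma(1/4)\Gamma(3/4)}{4\pi}=\frac{\sqrt2}4,$$

and $\mathbb E\operatorname{Pf}\ell^{-2}=-1/v$, $\mathbb E\,\delta_{\rm D}'(\ell)=0$. Therefore

$$[A\mathcal R]=C(A,\ell)\big(-2\delta a_1c_*v^{-1/4}+4\delta^2a_2\big),\qquad[\mathcal D]=\delta a_1c_*v^{-1/4}-\delta^2\frac{b\,a_1}{2v}.$$

Dividing by $[\mathcal R]=1-4\delta a_1\mathbb E\,\ell_+^{1/2}+O(\delta^2)$ gives the result. ∎

## Appendix A. The boundary layer equation

*Proof of Lemma 4.3.* Straightening preserves $\mathscr C$ and $\mathscr C_0$. After rescaling $\hat t$, the equation becomes

$$(i\partial_{\hat t}+\partial_Z^2)v=F,$$

with $\xi$ as a parameter. Subtracting the boundary value times a cutoff in $Z$, we may assume $v|_{Z=0}=0$.

Define $v$ by Duhamel's formula from $\hat t=-\infty$, using the unitary group of the Dirichlet Laplacian on the half-line. Conservation of the $L^2_Z$ norm gives uniqueness.

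Call a function of $(\hat t,\xi)$ *tame* if it obeys the bounds defining $\mathscr C_0$ with $\beta=0$. Integration from $\hat t=-\infty$ preserves tameness. We claim that $\|\langle Z\rangle^N\partial^\beta_{\hat t,\xi}v\|_{L^2_Z}$ is tame for all $N$ and $\beta$.

For $N=0$ this follows from Duhamel's formula, since $\partial^\beta_{\hat t,\xi}$ commutes with the problem. Assume the claim for $N-1$ and all $\beta$. The equation then bounds $\langle Z\rangle^{N-1}\partial_Z^2\partial^\beta v$. Integration by parts bounds $\langle Z\rangle^{N-1}\partial_Z\partial^\beta v$. The weighted energy identity, justified with bounded approximations of the weight, gives

$$\partial_{\hat t}\|\langle Z\rangle^N\partial^\beta v\|_{L^2_Z}\le C\big(\|\langle Z\rangle^{N-1}\partial_Z\partial^\beta v\|_{L^2_Z}+\|\langle Z\rangle^N\partial^\beta F\|_{L^2_Z}\big).$$

This proves the claim for $N$. Higher derivatives in $Z$ follow from the equation, and Sobolev embedding gives $v\in\mathscr C$.

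For the boundary identities, suppose first that the Dirichlet data vanish for $\hat t$ sufficiently negative. Take the Fourier–Laplace transform in $\hat t$. It turns $\ell^w$ into multiplication by $k^2$, with $\operatorname{Im}k>0$. Then $v_0=e^{ikZ}v_0(0)$, which is the first identity. Multiply $(k^2+\partial_Z^2)v_1=-bZv_0$ by $e^{ikZ}$ and integrate over $Z>0$. This gives

$$-\partial_Zv_1(0)+ikv_1(0)=-b\,v_0(0)\int_0^\infty Ze^{2ikZ}dZ=\frac{b\,v_0(0)}{4k^2},$$

which is the second identity. For general data, cut off at $\hat t=-N$ and let $N\to\infty$. The bounds above show that both sides converge. ∎

## References

[1] F. Goos, H. Hänchen, Ann. Phys. **436**, 333 (1947).

[2] K. Artmann, Ann. Phys. **437**, 87 (1948).

[3] F. I. Fedorov, Dokl. Akad. Nauk SSSR **105**, 465 (1955).

[4] C. Imbert, Phys. Rev. D **5**, 787 (1972).

[5] H. E. Tureci, A. D. Stone, Opt. Lett. **27**, 7 (2002).

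[6] O. Hosten, P. Kwiat, Science **319**, 787 (2008).

[7] M. Onoda, S. Murakami, N. Nagaosa, Phys. Rev. Lett. **93**, 083901 (2004).

[8] K. Y. Bliokh, Y. P. Bliokh, Phys. Rev. Lett. **96**, 073903 (2006).

[9] K. Y. Bliokh, A. Aiello, J. Opt. **15**, 014001 (2013).

[10] B. R. Horowitz, T. Tamir, J. Opt. Soc. Am. **61**, 586 (1971).

[11] H. M. Lai, F. C. Cheng, W. K. Tang, J. Opt. Soc. Am. A **3**, 550 (1986).

[12] N. Fiedler-Ferrari, H. M. Nussenzveig, W. J. Wiscombe, Phys. Rev. A **43**, 1005 (1991).

[13] M. Hentschel, H. Schomerus, Phys. Rev. E **65**, 045603 (2002).

[14] P. Stockschläder, J. Kreismann, M. Hentschel, EPL **107**, 64001 (2014).

[15] C. Duval, P. A. Horváthy, P. M. Zhang, Transverse shifts in paraxial spinoptics, arXiv:1202.2430.

[16] G. De Nittis, M. Lein, Ann. Henri Poincaré **18**, 1789 (2017).

[17] S. C. Collingbourne, M. A. Oancea, J. Sbierski, A mathematical description of the spin Hall effect of light in inhomogeneous media, arXiv:2603.28697.

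[18] J. Ralston, Gaussian beams and the propagation of singularities, MAA Stud. Math. **23**, 206 (1982).

[19] A. Kirpichnikova, Y. Kurylev, Inverse boundary spectral problem for Riemannian polyhedra, arXiv:math/0701911.

[20] L. Miller, J. Math. Pures Appl. **79**, 227 (2000).

[21] P. Gioia, S. Vũ Ngọc, Accurate semiclassical analysis of light propagation on tilted hyperplanes, arXiv:2504.13485.

[22] M. Hitrik, J. Sjöstrand, Ann. Henri Poincaré **5**, 1 (2004).

[23] M. A. Leontovich, V. A. Fock, J. Phys. USSR **10**, 13 (1946).

[24] M. Zworski, *Semiclassical Analysis*, AMS (2012).

[25] J. Rauch, *Hyperbolic Partial Differential Equations and Geometric Optics*, AMS (2012).

[26] M. Born, E. Wolf, *Principles of Optics*, 7th ed., Cambridge University Press (1999).

[27] P. Donnat, J.-L. Joly, G. Métivier, J. Rauch, Diffractive nonlinear geometric optics, Séminaire Équations aux Dérivées Partielles, École Polytechnique (1995–96).
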